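\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathrm{K}}

\title{Convolution power and infinitely divisible approximations\\ to sums of finite-range random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum of an arbitrary finite-range function of an i.i.d.\ sequence or random field is compared with sums of independent variables. On a discrete torus with $n$ sites, its law is within $Cn^{-A}$, in the Kolmogorov norm, of a convolution power of the law on a torus of fixed size. The exponent $A$ can be chosen freely, and nothing is assumed about the function or the underlying distribution. It follows that Kolmogorov's first uniform limit theorem holds for such sums in every dimension, with Arak's optimal order $n^{-2/3}$. Versions with edge effects are obtained. The proofs combine a cluster expansion of the characteristic function with an inversion argument that needs neither moments nor smoothness.
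\end{abstract}

\section{Introduction}

Limit theorems for dependent summands are usually proved one regime at a time. Normal approximation needs moments, compound Poisson (CP) approximation needs rare non-zero values, and stable approximation needs regular tails; see, for example, \cite{BJMW,CN22,CV10,CS04}. For independent identically distributed (i.i.d.) summands, one statement covers all these regimes and the transitions between them. This is Kolmogorov's first uniform limit theorem: a sum of $n$ such variables is close in law to an infinitely divisible distribution, with an error bound depending on $n$ alone.

We prove this theorem, with the optimal order of accuracy, for finite-range functions of an i.i.d.\ sequence or random field. It is deduced from a stronger fact. Apart from explicit edge terms, and up to any prescribed power of $1/n$, the dependent sum has the law of a sum of i.i.d.\ variables. The new summands are explicit and their law does not depend on $n$. Results on independent summands in the Kolmogorov norm can therefore be carried over with a negligible additional error. The method applies to general systems of local terms, and it uses neither separated blocks nor regeneration.

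Our notation is as follows. Products and powers of measures are convolutions, and $\widehat\mu$ is the Fourier transform of a finite real or complex measure $\mu$ on $\mathbb R$. We write $\mathcal D$ for the class of infinitely divisible distributions and put
\[
|\mu|_\K=\sup_x|\mu\{(-\infty,x]\}|,\qquad \rho(F)=\inf_{D\in\mathcal D}|F-D|_\K .
\]
For distributions $F$ and $G$, we have $|\mu F|_\K\le|\mu|_\K$ and $\rho(FG)\le\rho(F)+\rho(G)$. The letters $C,c$ denote positive absolute constants, and $C(\cdot)$ denotes constants depending only on the listed arguments. Their values may change from place to place. We set $[d]=\{1,\dots,d\}$ and $0^0=1$.

Fix integers $d,R\ge1$. Let $\eta_v$, $v\in\mathbb Z^d$, be i.i.d.\ elements of an arbitrary measurable space, let $f$ be a real measurable function, and let
\[
\xi_v=f\bigl(\eta_{v+u}:u\in\{0,\dots,R\}^d\bigr).
\]
For $d=1$, this is an $R$-dependent sequence known as a \emph{block factor}. Given $\lambda=(\lambda_1,\dots,\lambda_d)$ and $J\subseteq[d]$, with $\lambda_i>R$ for $i\in J$, let $G_J(\lambda)$ be the law of
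\[
\sum_{1\le v_1\le\lambda_1}\cdots\sum_{1\le v_d\le\lambda_d}\xi_v
\]
when, for each $i\in J$, the $i$th coordinate of the index of $\eta$ is read modulo $\lambda_i$. Our main objects are
\[
F_L=G_\emptyset(L,\dots,L),\qquad T_L=G_{[d]}(L,\dots,L).
\]
These are the laws of the sum over a cube and over a torus, each with $n=L^d$ summands. In particular, $F_1$ is the law of $\xi_0$. Unless stated otherwise, no constant below depends on $f$ or on the law of $\eta_0$.

\section{Known results}

Kolmogorov \cite{Kol56} proved that $\rho(F^n)\le Cn^{-1/5}$ for every distribution $F$. After improvements by several authors, the exact order was found by Arak \cite{Ar81,Ar82}; see also \cite{AZ}. For all $n\ge1$,
\begin{equation}\label{arak}
cn^{-2/3}\le\sup_F\rho(F^n)\le Cn^{-2/3}.
\end{equation}
We use (\ref{arak}) as a black box.

Much less is available under dependence. An extension of Kolmogorov's theorem to homogeneous Markov chains is the subject of a note by Manevich \cite{Man67}. A special case for the Markov binomial distribution is proved in \cite{Sl16}. \v Cekanavi\v cius and Vellaisamy \cite{CV10} approximate the Markov binomial distribution by a product of two CP laws, one of which accounts for the initial state. Let $\overline q$ be the probability of passing from 0 to 1. Under smallness conditions on the transition probabilities, and for $n\overline q\ge1$, their total variation error is at most $C\overline q$. To obtain an error which vanishes for fixed $\overline q$, they pass to signed measures.

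For 1-dependent integer-valued summands, the same authors \cite{CV15} obtain CP and signed CP estimates, assuming that the means are at most $0.01$ and that the factorial moments are suitably small. Normal approximation for locally dependent fields is treated in \cite{CS04} under moment conditions. Stable limits are usually derived from joint regular variation; see \cite{BJMW} and its references. We know of no published estimate for $m$-dependent sequences or fields which is uniform in the law of the summands and has the order in (\ref{arak}).

Several ideas in our proofs come from elsewhere. Expansions of characteristic functions under $m$-dependence go back to Heinrich \cite{He82}, and the induction in Lemma~\ref{zero} is of the type used by Dobrushin \cite{Do96}. Comparing analytic logarithms through their locally determined Taylor coefficients is the method of Barvinok \cite{Ba16} and of Patel and Regts \cite{PR17}. The smallness of finite-size corrections on tori is familiar in statistical mechanics \cite{BK90}. The count in Lemma~\ref{scales}(ii) is a version of a lemma of Goemans, see \cite{Ra98}, and the union bound in Lemma~\ref{smooth} is the sample compression argument of learning theory. The new steps are the expansion about a random periodic configuration, which handles every frequency for every $f$, and the passage from characteristic functions to the Kolmogorov norm.

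\section{The main results}

\subsection{Approximation by convolution powers}

We first explain the choice of approximation. Suppose that the cube is cut into blocks of side $\ell$, and that these are treated as independent. The dependence across the cuts is lost, so in general even the variance is wrong by a fixed proportion unless $\ell\to\infty$. Now close each block into a torus. The dependence lost at a face is then restored by joining it to the opposite face, and blocks of fixed size suffice.

\begin{theorem}\label{T1}
For every $A>0$ there is an integer $a=a(d,A)$ such that, if $\ell\ge aR$ and $L=N\ell$ with $N\in\mathbb N$, then
\begin{align}
\bigl|T_L-T_\ell^{N^d}\bigr|_\K&\le C(d,A)N^{-A},\label{torus}\\
\Bigl|F_L-\prod_{J\subseteq[d]}G_J(\ell,\dots,\ell)^{(N-1)^{\#J}}\Bigr|_\K&\le C(d,A)N^{-A}.\label{cube}
\end{align}
\end{theorem}

For $d=1$, the approximation in (\ref{cube}) is $F_\ell T_\ell^{N-1}$. In general, the factor with $J=[d]$ represents the interior of the cube, and the other factors represent its faces, edges and corners. Sides that are not multiples of $\ell$ are covered by Lemma~\ref{cut} below.

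\begin{corollary}\label{cor1}
If $f$ is integer-valued and $|f|\le\kappa$, where $\kappa\ge1$, then (\ref{torus}) and (\ref{cube}) also hold in the total variation and Wasserstein norms, with $C(d,A)\kappa nN^{-A}$ on the right-hand side.
\end{corollary}

\begin{corollary}\label{cor2}
Let $d=1$ and $\ell\ge a(1,1)R$, and suppose that $T_\ell$ is not concentrated at a point. Then $\xi_1+\dots+\xi_n$ can be centred and scaled to have a non-degenerate limit law if and only if $T_\ell$ lies in the domain of attraction of a stable law. The limit is then of the same type as this stable law.
\end{corollary}

Thus the limit behaviour of a block factor is decided by a single one-dimensional distribution. No condition on joint tails is needed.

\subsection{Infinitely divisible approximation}

On the torus, Arak's estimate holds without any assumption.

\begin{theorem}\label{T2}
For all $L>R$,
\[
\rho(T_L)\le C(d)\Bigl(\frac{R^d}{n}\Bigr)^{2/3}.
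\]
\end{theorem}

On the cube, an edge factor is needed in general. It plays the part of the factor for the initial state in \cite{CV10}.

\begin{theorem}\label{T3}
For all $L\ge1$ there are $\ell\le C(d)R$ and $D\in\mathcal D$ such that
\[
|F_L-F_\ell D|_\K\le C(d)(R/L)^{2/3}.
\]
\end{theorem}

The edge factor can be dropped, and the order $n^{-2/3}$ recovered for all $d$, if the summands do not cancel each other. Let $\Gamma$ be the total change of the variables $\xi_v$, $v\in\mathbb Z^d$, when $\eta_0$ is replaced by an independent copy.

\begin{theorem}\label{T4}
Suppose that, for some $K\ge1$,
\begin{equation}\label{nondeg}
1-|\widehat F_1(t)|^2\le K(1-\E\cos t\Gamma)\qquad\text{for all }t\in\mathbb R.
\end{equation}
Then
\[
\rho(F_L)\le C(d)\Bigl\{\Bigl(\frac{R^d}{n}\Bigr)^{2/3}+\frac{K^2R^{5d}}{n}\Bigr\}.
\]
\end{theorem}

\subsection{Lower bounds and limitations}

If $f$ depends on one coordinate only, then $T_L=F_L=F_1^n$ and (\ref{nondeg}) holds with $K=1$. The order in Theorem~\ref{T4} is therefore exact for fixed $d,R,K$. Combining Theorem~\ref{T2} with the lower bound in (\ref{arak}), we also obtain the following.

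\begin{corollary}
Let the supremum be taken over all $f$ and all laws of $\eta_0$. For $L>R$,
\[
cn^{-2/3}\le\sup\rho(T_L)\le C(d,R)n^{-2/3}.
\]
\end{corollary}

\begin{remark}
(i) Let $d=1$ and $\xi_v=\eta_{v+1}-\eta_v$ with non-degenerate Bernoulli $\eta_v$. Then $F_L$ is the same three-point law for every $L$, and $\rho(F_L)>0$. Hence the factor $F_\ell$ in Theorem~\ref{T3} and the condition in Theorem~\ref{T4} cannot simply be omitted. Such cancellations are discussed in \cite{Ja15}.

(ii) For $d\ge2$, a mixed difference in $d-1$ directions leaves only $O(L)$ terms after cancellation. This explains why Theorem~\ref{T3} is stated in terms of $L$.

(iii) There are stationary $m$-dependent sequences which are not block factors \cite{AGKV}. Our results do not cover them.
\end{remark}

\subsection{A comparison theorem for local sums}

Theorem~\ref{T1} is a case of a result in which no lattice appears. A \emph{system} with parameters $b\ge2$ and $q$ consists of a finite set of \emph{sites}, each having one of the \emph{colours} $1,\dots,q$, and a set of \emph{terms}. A term is a non-empty ordered tuple of at most $b$ distinct sites, and each site lies in at most $b$ terms. Two sites are neighbours if they lie in a common term, and distance is measured in the resulting graph. We require that distinct sites at distance at most 2 have different colours.

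\emph{Data} consist of a probability space for each colour and a real measurable function for each tuple of colours. Given the data, attach to the sites independent elements $\eta_v$, distributed according to their colours. Evaluate each term by the function belonging to its tuple of colours. The \emph{law of the system} is the law of the sum $S$ of all terms.

The \emph{$r$-ball} of a site $v$ consists of the sites within distance $r$ of $v$, with their colours and the terms contained in them. Its isomorphism class, with $v$ as the root, is the \emph{$r$-type} of $v$. Two systems are \emph{$r$-equivalent} if every $r$-type occurs equally often in them.

\begin{theorem}\label{T5}
For $b\ge2$, $B\ge0$, $A>0$ and $0<\beta\le1$, there is $r=r(b,B,A,\beta)$ with the following property. Let $F$ and $F'$ be the laws of two $r$-equivalent systems with $n$ sites and the same data. Suppose that at most $B$ sites of each system have a 1-type which occurs in it fewer than $n^\beta$ times. Then
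\[
|F-F'|_\K\le C(b,q,B,A,\beta)\,n^{-A}.
\]
The constant does not depend on the data.
\end{theorem}

For example, let $F_0$ be the law of a system with at most $N$ sites, and let $F$ be the law of an $N$-fold covering which preserves $r$-types. Comparison with $N$ disjoint copies, with $B=0$ and $\beta=1/2$, gives $|F-F_0^N|_\K\le C(b,q,A)N^{-A}$. The covering may be an expander, for which a division into weakly interacting blocks does not exist.

\section{Applications}

(i) \emph{Aggregate claims with spatial dependence.} Let the loss at location $v$ be an arbitrary function $g_v$ of an i.i.d.\ environment in $v+\{0,\dots,R\}^d$, the same function for all $v$. Suppose that each loss goes unreported with probability $\varepsilon>0$, independently of everything else. Then $\xi_v=\theta_vg_v$, where the Bernoulli variable $\theta_v$ is included in $\eta_v$. Let $S$ be the sum of the summands that involve $\eta_0$. Then $\E\cos t\Gamma=\E|\E(\ee^{\ii tS}\mid\eta_v,v\ne0)|^2$. By Jensen's inequality, this quantity does not decrease if only $\theta_0$ is resampled. Hence
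\[
1-\E\cos t\Gamma\ge2\varepsilon(1-\varepsilon)\E(1-\cos tg_0)
=2\varepsilon\bigl(1-\operatorname{Re}\widehat F_1(t)\bigr)\ge\varepsilon\bigl(1-|\widehat F_1(t)|^2\bigr).
\]
By Theorem~\ref{T4}, the aggregate claim is within $C(d,R,\varepsilon)n^{-2/3}$ of an infinitely divisible law. Claims may be rare or frequent, and their tails are unrestricted.

(ii) \emph{Runs, scans and geometric statistics.} Theorem~\ref{T2} applies to circular run and scan statistics with arbitrary weights and success probabilities. It also applies to a homogeneous Poisson process on a flat torus of integer side $L>2$, if each point receives a translation invariant score determined by the points within distance 1. Take $\eta_v$ to be the restriction of the process to a unit cube, and $R=2$. The total score is within $C(d)L^{-2d/3}$ of an infinitely divisible law, uniformly in the intensity and in the score function.

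(iii) \emph{Markov chains and Markov random fields.} Let $\xi_v$ be a translation equivariant function of the whole field $\eta$. Suppose that, for every $k$, it agrees with a function of the $\eta_u$ within distance $k$ of $v$, except on an event of probability at most $c_1\ee^{-c_2k}$. This holds for local functions of the stationary two-state chain of \cite{CV10}. It also holds for local functions of finite-valued stationary Markov random fields with exponential strong spatial mixing \cite{Sp20}. Truncation at a suitable $k=O(\ln L)$ changes the sum with probability at most $L^{-A}$. Thus (\ref{cube}) and Theorem~\ref{T3} apply with $R$ of order $\ln L$. With the thinning from (i), Theorem~\ref{T4} gives
\[
\rho(F_L)\le C(d,c_1,c_2,\varepsilon)\bigl(n^{-1}\ln^dn\bigr)^{2/3},\qquad n\ge2.
\]

\section{Auxiliary results}

Uniform closeness of characteristic functions does not, in general, imply closeness in the Kolmogorov norm. The first lemma shows that the loss is at most the number of dyadic scales present in the support. For a finite set $\Lambda\subset\mathbb R$, let $\Sigma(\Lambda)$ be the set of integers $j$ such that $2^{j-1}<y-x<2^{j+1}$ for some $x,y\in\Lambda$.

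\begin{lemma}\label{scales}
\textup{(i)} There is a fixed integrable function $\omega\ge0$ such that every complex measure $\mu$ on $\Lambda$ satisfies
\[
|\mu|_\K\le|\mu\{\mathbb R\}|+\sum_{j\in\Sigma(\Lambda)}\int_{\mathbb R}|\widehat\mu(2^{-j}t)|\,\omega(t)\,\dd t .
\]
\textup{(ii)} Let $x_1,\dots,x_m$ be real and let $\kappa\in\mathbb N$. If each point of $\Lambda$ has the form $\sum_ik_ix_i$ with $k_i\in\{0,\dots,\kappa\}$, then $\#\Sigma(\Lambda)\le Cm\ln(2m\kappa)$.
\end{lemma}

\begin{proof}
(i) Let $\chi$ vanish outside $(1/2,2)$, equal 1 at 1, and be linear on $[1/2,1]$ and on $[1,2]$. Then $\sum_{j\in\mathbb Z}\chi(2^{-j}u)$ is the indicator of $u>0$. Also $\chi(u)=\int\ee^{\ii tu}\check\chi(t)\,\dd t$, where $\omega=|\check\chi|$ is integrable. For $x\in\Lambda$,
\[
\mu\{(x,\infty)\}=\sum_{j\in\Sigma(\Lambda)}\int\chi\bigl(2^{-j}(y-x)\bigr)\mu\{\dd y\}
=\sum_{j\in\Sigma(\Lambda)}\int\ee^{-\ii t2^{-j}x}\,\widehat\mu(2^{-j}t)\check\chi(t)\,\dd t .
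\]
Since the supremum defining $|\mu|_\K$ is attained on $\Lambda$, the estimate follows.

(ii) Some residue class modulo 3 contains $s\ge\#\Sigma(\Lambda)/3$ elements of $\Sigma(\Lambda)$. The corresponding differences $0<u_1<\dots<u_s$ satisfy $u_{i+1}>2u_i$, so their $2^s$ subset sums are distinct. Each subset sum has the form $\sum_ik_ix_i$ with integers $|k_i|\le s\kappa$. Therefore $2^s\le(2s\kappa+1)^m$, which gives $s\le Cm\ln(2m\kappa)$.
\end{proof}

\begin{lemma}\label{zero}
Let $\mathcal H$ be a graph on $n$ vertices with degrees at most $\Delta$, where $\Delta\ge2$. Let $y_v$ be complex random variables with $|1+y_v|=1$. Assume that $(y_v)_{v\in P}$ and $(y_v)_{v\in Q}$ are independent whenever $P$ and $Q$ are disjoint and not joined by an edge. Divide the vertices into sets $W$ and $X$ with $\#X\le B$, and suppose that $\E|y_v|^{\Delta+1}\le\epsilon^{\Delta+1}$ for $v\in W$, where $\epsilon>0$. Put
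\begin{equation}\label{Z}
Z(z,w)=\E\prod_{v\in W}(1+zy_v)\prod_{v\in X}(1+wy_v),\qquad \delta=\frac1{3\Delta^22^{\Delta+1}}.
\end{equation}
Then, on the disc $|z|\le\delta/\epsilon$, we have $Z(z,0)=\ee^{g(z)}$ and $Z(z,1)=h(z)\ee^{g(z)}$. Here $g$ and $h$ are analytic, $g(0)=0$, $|g|\le n$ and $|h|\le C(\Delta,B)$.
\end{lemma}

\begin{proof}
The vertices can be split into $\Delta+1$ sets containing no edges. H\"older's inequality across these sets gives
\[
\E\prod_{v\in P}|zy_v|\le\delta^{\#P},\qquad P\subseteq W.
\]
At most $\Delta^{2k}$ connected sets of size $k$ contain a given vertex $v$, since each is traced by a walk around a spanning tree. Hence
\begin{equation}\label{half}
\sum_{P\ni v,\ P\text{ connected}}(2^{\Delta+1}\delta)^{\#P}\le\sum_{k\ge1}3^{-k}=\frac12 .
\end{equation}

Write $Z_Q=\E\prod_{v\in Q}(1+zy_v)$ for $Q\subseteq W$, and let $\overline P$ denote $P$ together with its neighbours. We show by induction on $\#Q$ that
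\begin{equation}\label{ratio}
|Z_Q/Z_{Q\setminus\{v\}}-1|\le1/2,\qquad v\in Q.
\end{equation}
In particular, all $Z_Q$ are non-zero. Expand the product, and group the subsets containing $v$ by the connected component $P$ of $v$. This gives
\[
Z_Q-Z_{Q\setminus\{v\}}=\sum_{v\in P\subseteq Q,\ P\text{ connected}}\E\Bigl(\prod_{u\in P}zy_u\Bigr)Z_{Q\setminus\overline P}.
\]
By the induction hypothesis, $|Z_{Q\setminus\overline P}|\le2^{(\Delta+1)\#P}|Z_{Q\setminus\{v\}}|$. So (\ref{half}) yields (\ref{ratio}). Now $Z(z,0)=Z_W$ is a product of at most $n$ ratios of the form in (\ref{ratio}). We take $g$ to be the sum of their principal logarithms.

To bound $h$, let $U=\prod_{v\in X}(1+y_v)$, so that $|U|=1$. Expanding in the same way,
\[
Z(z,1)=\sum_P\E\Bigl(U\prod_{u\in P}zy_u\Bigr)Z_{W\setminus(\overline P\cup\overline X)},
\]
where $P$ runs over the subsets of $W$ all of whose components meet $\overline X$. By (\ref{ratio}) and (\ref{half}),
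\[
|Z(z,1)/Z_W|\le2^{(\Delta+1)B}\sum_P(2^{\Delta+1}\delta)^{\#P}\le2^{(\Delta+1)B}(3/2)^{\Delta B}.\qedhere
\]
\end{proof}

The next lemma is the central one. It is essential that it holds at all frequencies and for all data.

\begin{lemma}\label{main}
For $b\ge2$, $B\ge0$ and $j\in\mathbb N$, there is $r=r(b,B,j)$ with the following property. Let $F$ and $F'$ be the laws of two $r$-equivalent systems with $n$ sites and the same data. Let $N\ge1$, and suppose that at most $B$ sites of each system have a 1-type which occurs in it fewer than $N$ times. Then
\[
\sup_t|\widehat F(t)-\widehat F'(t)|\le C(b,q,B,j)\,nN^{-j}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=b^4$, $k=2j(\Delta+1)$, $m=k+B$ and $r=2m$. In this proof, constants $C$ may depend on $b,q,B,j$, and primes refer to the second system. Let $X$ be the set of sites whose 1-type occurs fewer than $N$ times, and let $W$ be its complement.

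Fix $t$. Let $\Gamma_v$ be the change in $S$ when $\eta_v$ is replaced by an independent copy, and put
\[
\psi_v=1-\E\cos t\Gamma_v,\qquad\psi=\max_{v\in W}\psi_v,
\]
with $\psi=0$ if $W$ is empty. Since $\psi_v$ is determined by the 1-type of $v$, the number $\psi$ is the same for both systems.

\emph{Step 1: large $\psi$.} Suppose that $\psi>N^{-1/2}$. Choose a set $W_0$ of at least $N$ sites of one 1-type with $\psi_v=\psi$. They have the same colour, so their 1-balls are disjoint. Let $S_v$ be the sum of the terms containing $v$, and let $\varphi_v=\E(\ee^{\ii tS_v}\mid\eta_u,u\ne v)$. The variables $\varphi_v$, $v\in W_0$, are independent, and $\E|\varphi_v|^2=\E\ee^{\ii t\Gamma_v}=1-\psi$. Conditioning on the sites outside $W_0$, we get
\[
|\widehat F(t)|\le\prod_{v\in W_0}\E|\varphi_v|\le(1-\psi)^{N/2}\le\ee^{-\sqrt N/2}.
\]
The same bound holds for $F'$. We may therefore assume that $\psi\le N^{-1/2}$.

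\emph{Step 2: a reference configuration.} Take independent elements $\zeta_1,\dots,\zeta_q$, one for each colour and with the law of that colour, independent of $\eta$. Let $\eta^{[i]}$ be the configuration which equals $\eta_u$ at the sites $u$ of colour at most $i$, and equals $\zeta_l$ at every site of colour $l>i$. For a site $v$ of colour $i$, put
\[
Y_v=S_v(\eta^{[i]})-S_v(\eta^{[i-1]}),\qquad y_v=\ee^{\ii tY_v}-1.
\]
A term contains at most one site of each colour. Therefore
\[
S=S(\eta^{[0]})+\sum_vY_v .
\]
The first summand depends only on $\zeta$ and on the number of terms with each tuple of colours. Counting each term at its first site shows that it is the same for both systems.

The sites of a 1-ball have distinct colours. Hence $Y_v$ has the law of $\Gamma_v$, and $\E|y_v|^2=2\psi_v$. The function $\E(|y_v|^2\mid\zeta)$ depends only on the 1-type of $v$, and there are at most $C$ such types. Summing over the types that occur in $W$, we find one value of $\zeta$ for which
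\[
\E(|y_v|^2\mid\zeta)\le C\psi\qquad\text{for all }v\in W,\text{ in both systems.}
\]
Fix this value for the rest of the proof. The sum $S$ does not involve $\zeta$, so, in the notation (\ref{Z}),
\begin{equation}\label{phase}
|\widehat F(t)-\widehat F'(t)|=|Z(1,1)-Z'(1,1)|.
\end{equation}

Join two sites in $\mathcal H$ if their distance is 1 or 2. The degrees are at most $\Delta$, and $y_v$ is a function of the variables in the 1-ball of $v$. Since $|y_v|\le2$, Lemma~\ref{zero} applies to both systems with $\epsilon=C\psi^{1/(\Delta+1)}$. If $\psi=0$, it applies with every $\epsilon>0$.

\emph{Step 3: Taylor coefficients.} Attach an indeterminate $z_v$ to each site and consider the formal power series
\[
\Phi=\ln\E\prod_v(1+z_vy_v).
\]
For a non-empty set $P$ of sites, let $\Phi_P$ be the sum of the monomials in which exactly the $z_v$ with $v\in P$ occur. These monomials have degree at least $\#P$. Setting the other indeterminates to zero shows that $\Phi_P$ is determined by the joint law of $(y_v)_{v\in P}$. It also shows that $\Phi_P=0$ if $P$ is disconnected in $\mathcal H$, because the expectation then factorizes. Thus, up to monomials of degree greater than $m$,
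\[
\Phi=\sum_v\ \sum_{P\ni v,\ P\text{ connected},\ \#P\le m}\frac{\Phi_P}{\#P}.
\]
Substitute $z_v=z$ on $W$ and $z_v=w$ on $X$. The 1-balls of the sites of each such $P$ lie in the $2m$-ball of $v$, and membership of $X$ is decided by the 1-type. Hence the inner sum is determined by the $r$-type of $v$. It follows that $\ln Z$ and $\ln Z'$, and therefore $Z$ and $Z'$, agree up to total degree $m=k+B$. Both polynomials have degree at most $B$ in $w$. Consequently,
\begin{equation}\label{agree}
Z(z,w)-Z'(z,w)\ \text{ is divisible by }z^{k+1}.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\epsilon\le\delta$. By (\ref{agree}), the functions $g-g'$ and $h-h'$ given by Lemma~\ref{zero} vanish to order at least $k$ at the origin. Schwarz's lemma on the disc of radius $\delta/\epsilon$ gives
\[
|g(1)-g'(1)|+|h(1)-h'(1)|\le Cn\epsilon^k .
\]
We have $|Z(1,0)|\le1$ and $|Z'(1,0)|\le1$, so $g(1)$ and $g'(1)$ have non-positive real parts. Therefore
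\[
|Z(1,1)-Z'(1,1)|\le|h(1)-h'(1)|+|h'(1)|\,|g(1)-g'(1)|\le Cn\epsilon^k .
\]
For $\epsilon>\delta$ the last bound is trivial, since the left-hand side is at most 2. Finally, $\epsilon^k=C\psi^{2j}\le CN^{-j}$; if $\psi=0$, let $\epsilon\to0$. In view of (\ref{phase}), the lemma is proved.
\end{proof}

The remaining two lemmas are needed only for Theorem~\ref{T4}. In both, $G$ and $U$ are distributions such that, for some $K\ge1$,
\begin{equation}\label{dom}
|\widehat U(t)-\widehat G(t)|\le K\bigl(1-|\widehat G(t)|\bigr)\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{smooth}
If (\ref{dom}) holds and $m\ge3$, then $|(U-G)^2G^{m-2}|_\K\le CK^2m^{-2}\ln^4m$.
\end{lemma}

\begin{proof}
Let $G_*$ and $U_*$ be the empirical distributions of independent samples of size $M=m^4$ from $G$ and $U$. Among $m$ draws from these samples, a repetition has probability at most $m^2/M$. Hence
\begin{equation}\label{bias}
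\bigl|\E\,(U_*-G_*)^2G_*^{m-2}-(U-G)^2G^{m-2}\bigr|_\K\le4m^{-2}.
\end{equation}
Let $\Lambda$ be the set of all sums of $m$ sample points, repetitions allowed. By Lemma~\ref{scales}(ii), $\#\Sigma(\Lambda)\le Cm^5$.

For complex $z$ with $|z|\le1/(2K)$, put $G_z=G_*+z(U_*-G_*)$. Call $t$ \emph{bad} if $|\widehat G_*(t)-\widehat G(t)|>1/m$ or $|\widehat U_*(t)-\widehat U(t)|>1/m$. We always have $|\widehat G_z(t)|\le2$. If $t$ is not bad, then (\ref{dom}) gives
\[
|\widehat G_z(t)|\le|\widehat G(t)|+\tfrac12\bigl(1-|\widehat G(t)|\bigr)+2/m\le1+2/m .
\]
By Lemma~\ref{scales}(i), for all such $z$,
\[
|G_z^m|_\K\le Y:=1+\sum_{j\in\Sigma(\Lambda)}\int\bigl(\ee^2+2^m\mathbf 1\{2^{-j}t\text{ is bad}\}\bigr)\omega(t)\,\dd t .
\]

Each $j\in\Sigma(\Lambda)$ arises from one of $(2M)^{2m}$ ordered choices of $2m$ sample indices, and each choice produces at most two values of $j$. Fix a choice and replace the chosen sample points by fresh copies. The new samples are independent of these values of $j$, and their empirical characteristic functions have changed by at most $4m/M\le1/(2m)$. Apply Hoeffding's inequality to the real and imaginary parts. It shows that $2^{-j}t$ is bad with probability at most $8\ee^{-m^2/16}$. Therefore
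\[
\E Y\le Cm^5+C\,2^m(2M)^{2m}\ee^{-m^2/16}\le Cm^5 .
\]

Fix $x$ and let $\varphi(z)=G_z^m\{(-\infty,x]\}$. This polynomial is bounded by $Y$ on the disc $|z|\le1/(2K)$. It is bounded by 1 on $[0,1]$, where $G_z$ is a distribution. Let $p$ be its Taylor polynomial of degree $k=\lceil5\log_2m\rceil$. By Cauchy's estimates, $|p|\le1+2^{-k}Y$ on $[0,1/(4K)]$. Two applications of Markov's inequality for the derivative of a polynomial give
\[
m(m-1)\bigl|(U_*-G_*)^2G_*^{m-2}\{(-\infty,x]\}\bigr|=|p''(0)|\le(8Kk^2)^2(1+2^{-k}Y).
\]
Taking expectations and using (\ref{bias}) completes the proof.
\end{proof}

\begin{lemma}\label{mix}
If (\ref{dom}) holds, $m\ge10$ and $1\le s\le m/4$, then
\[
\rho(U^sG^{m-s})\le Cm^{-2/3}+CK^2sm^{-2}\ln^4m .
\]
\end{lemma}

\begin{proof}
Let $H=(1-s/m)G+(s/m)U$. Fix $x$, put $\varphi(i)=U^iG^{m-i}\{(-\infty,x]\}$, and let $\nu$ be binomial with parameters $m$ and $s/m$. Then $H^m\{(-\infty,x]\}=\E\varphi(\nu)$. For $i\le m/2$, Lemma~\ref{smooth} bounds the second difference $\varphi(i+2)-2\varphi(i+1)+\varphi(i)$ in absolute value by $\tau=CK^2m^{-2}\ln^4m$. Thus
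\[
\bigl|\varphi(\nu)-\varphi(s)-(\nu-s)\bigl(\varphi(s+1)-\varphi(s)\bigr)\bigr|
\]
is at most $\tau(\nu-s)^2$ if $\nu\le m/2$, and at most $m+1$ otherwise. The latter case has probability at most $\ee^{-m/8}$. Since $\nu$ has mean $s$ and variance at most $s$,
\[
|H^m-U^sG^{m-s}|_\K\le\tau s+(m+1)\ee^{-m/8}.
\]
It remains to apply (\ref{arak}) to $H^m$.
\end{proof}

\section{Proofs}

We begin with the general comparison theorem, and then construct the systems to which it is applied.

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $M=\lceil n^{A+2}\rceil$. For each colour, draw an independent sample of size $M$, and replace the law of that colour by the uniform distribution on the sample. Keep the functions unchanged. Let $F_*$ and $F_*'$ be the laws of the two systems with these random data.

With probability at least $1-n^2/M$, no two sites select the same sample index of the same colour. Given this event, and after averaging over the samples, the $\eta_v$ have their original joint law. Hence
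\[
|F-\E F_*|_\K+|F'-\E F'_*|_\K\le2n^{-A}.
\]

Now fix the samples. The terms of the two systems take at most $m=2(qM)^b$ different values in all, and each system has at most $bn$ terms. So Lemma~\ref{scales}(ii) applies, with $\kappa=bn$, to the union of the supports of $F_*$ and $F'_*$. Lemma~\ref{main} holds for all data, and in particular for the sampled data. Taking $N=n^\beta$ there and using Lemma~\ref{scales}(i), we obtain
\[
|F_*-F_*'|_\K\le Cm\ln(2mbn)\sup_t|\widehat F_*(t)-\widehat F'_*(t)|\le C(b,q,B,A,j)\,n^{b(A+2)+2-\beta j}.
\]
Choose $j$ with $\beta j\ge b(A+2)+2+A$, take $r=r(b,B,j)$ from Lemma~\ref{main}, and average over the samples.
\end{proof}

\begin{lemma}\label{cut}
For every $A>0$ there is an integer $a=a(d,A)\ge2$ with the following property. Let $L=\ell_1+\dots+\ell_N$ with all $\ell_j\ge aR$. Suppose that $\ell_2,\dots,\ell_N$ take at most three values, each at least $N/8$ times. For $\mathbf j\in\{1,\dots,N\}^d$, put $\lambda(\mathbf j)=(\ell_{j_1},\dots,\ell_{j_d})$ and $J(\mathbf j)=\{i:j_i>1\}$. Then
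\[
\Bigl|T_L-\prod_{\mathbf j}G_{[d]}(\lambda(\mathbf j))\Bigr|_\K+\Bigl|F_L-\prod_{\mathbf j}G_{J(\mathbf j)}(\lambda(\mathbf j))\Bigr|_\K\le C(d,A)N^{-A}.
\]
\end{lemma}

\begin{proof}
Let $r=r(2^d,5^d,A,1/(2d))$ be given by Theorem~\ref{T5}, and let $a>4r+18$ be a multiple of 6. We may assume that $N$ exceeds any given constant depending on $d$ and $A$.

\emph{Tracks.} Divide an interval of $\ell_j$ integers into $a$ consecutive \emph{cells}, and call the result the \emph{word} $w_j$. The cell in position $a/2$ is \emph{special} and has length $\ell_j-(a-1)R\ge R$. All other cells are \emph{standard} and have length $R$. The colour of a cell records its position modulo 3, whether it is special, and its length. There are at most 15 colours.

A \emph{closed track} is a cyclic concatenation of words. An \emph{open track} is a linear concatenation followed by one terminal standard cell, which has position $a+1$. We compare two arrangements.
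\begin{itemize}
\item For $T_L$: the closed track $w_1\cdots w_N$, and the union of the $N$ closed tracks $w_1,\dots,w_N$.
\item For $F_L$: the open track $w_1\cdots w_N$, and the union of the open track $w_1$ with the closed tracks $w_2,\dots,w_N$.
\end{itemize}

The \emph{$r$-window} of a cell is the oriented coloured interval of cells within distance $r$ of it. A window which crosses a junction of words, or reaches an end of a track, contains only standard cells. Therefore there is a bijection between the cells of the two arrangements which preserves $r$-windows. For $T_L$ it is the identity. For $F_L$ it is the identity, except that the last $r$ cells of $w_1$ are exchanged with the last $r$ cells of $w_N$.

\emph{Systems.} From each arrangement, form a system whose sites are the $d$-tuples of cells, coloured coordinatewise. For each site with no terminal coordinate, introduce the term consisting of the $2^d$ sites obtained by moving forward by 0 or 1 cell in each coordinate, listed in a fixed order. Thus $b=2^d$ and $q\le15^d$. The positions modulo 3 ensure that distinct sites at distance at most 2 have different colours.

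A site is a rectangular set of lattice points, and it carries the variables $\eta_v$ in this set. The value of a term is the sum of the $\xi_v$ over its first site. Every cell has length at least $R$, so this value is a function of the $2^d$ sites of the term. The function is determined by their colours.

The first system has law $T_L$ or $F_L$. The second consists of $N^d$ independent components indexed by $\mathbf j$, and its law is the corresponding product in the statement. An $r$-ball is the product of $d$ windows, so the two systems are $r$-equivalent.

\emph{Multiplicities.} Call a cell \emph{rare} if its 1-window contains the special cell of $w_1$ or is cut short by an end of a track. There are at most five rare cells. The 1-window of any other cell occurs in every word of some length $\ell_j$ with $j\ge2$, and hence at least $N/8$ times. So, apart from the at most $5^d$ sites with only rare coordinates, every site has a 1-type which occurs at least $N/8$ times. The number of sites lies between $N$ and $(aN+1)^d$, and $N/8\ge(aN+1)^{1/2}$ for large $N$. Theorem~\ref{T5} now gives the result.
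\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and Corollary~\ref{cor1}]
Take all $\ell_j=\ell$ in Lemma~\ref{cut}. Exactly $(N-1)^{\#J}$ indices $\mathbf j$ have $J(\mathbf j)=J$, which proves the theorem. Under the assumptions of the corollary, each difference $\mu$ in (\ref{torus}) and (\ref{cube}) has total mass zero and is concentrated on the integers in $[-\kappa n,\kappa n]$. Its total variation norm $\sum_k|\mu\{k\}|$ and its Wasserstein norm $\sum_k|\mu\{(-\infty,k]\}|$ are therefore at most $2(2\kappa n+1)|\mu|_\K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Put $N=\lfloor n/\ell\rfloor$, $\ell_1=n-(N-1)\ell$ and $\ell_2=\dots=\ell_N=\ell$. By Lemma~\ref{cut},
\[
|F_n-F_{\ell_1}T_\ell^{N-1}|_\K\to0 .
\]
Since $T_\ell$ is non-degenerate, the largest mass that $T_\ell^{N-1}$ gives to an interval of fixed length tends to zero. Hence any scaling constants which produce a limit law, for $F_n$ or for $T_\ell^{N-1}$, tend to infinity. The factor $F_{\ell_1}$ ranges over finitely many laws, so it is negligible after such scaling. The two sequences thus have the same limit laws, and the classical theorem on domains of attraction applies.
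\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T3}]
Let $a=a(d,d)$ and $N=\lfloor L/(2aR)\rfloor$. The estimates are trivial for bounded $N$, so let $N\ge24$. Then $N\ge L/(4aR)$. Let $\ell$ be an integer nearest to $L/N$. We have $2aR\le\ell\le3aR$, and $e=L-N\ell$ satisfies $|e|\le N/2$.

Let $\lceil N/8\rceil+\max(e,0)$ of the numbers $\ell_j$ equal $\ell+1$, and let $\lceil N/8\rceil+\max(-e,0)$ of them equal $\ell-1$. Let the others, including $\ell_1$, equal $\ell$. Their sum is $L$, and each of the three values occurs at least $N/8$ times among $\ell_2,\dots,\ell_N$. Lemma~\ref{cut} applies with $A=d$.

The product approximating $T_L$ consists of $3^d$ convolution powers, each with exponent at least $(N/8)^d$. By (\ref{arak}),
\[
\rho(T_L)\le C(d)N^{-2d/3}.
\]
The product approximating $F_L$ consists of $F_\ell$, which corresponds to $\mathbf j=(1,\dots,1)$, and at most $4^d$ convolution powers with exponents at least $N/8$. Applying (\ref{arak}) to these powers proves Theorem~\ref{T3}.
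\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We use the same decomposition of $L$, and may assume that $N\ge C(d)$. Fix $\lambda\in\{\ell-1,\ell,\ell+1\}^d$ and $J\ne[d]$. Put $G=G_{[d]}(\lambda)$, $U=G_J(\lambda)$ and $k=\lambda_1\cdots\lambda_d\le C(d)R^d$. We first verify (\ref{dom}).

Both $G$ and $U$ are laws of sums of $k$ variables $\xi_v$, each with law $F_1$. Write $\widehat F_1(t)=\gamma\ee^{\ii\alpha}$ with $\gamma\ge0$, and put $y_v=\ee^{\ii(t\xi_v-\alpha)}-1$. Then $\E y_v=\gamma-1$ and $\E|y_v|^2=2(1-\gamma)$. Since $|1+y_v|=1$,
\[
\Bigl|\prod_v(1+y_v)-1-\sum_vy_v\Bigr|\le\sum_{u<v}|y_u||y_v|,
\]
where the summands are taken in any fixed order. So both $\widehat G(t)$ and $\widehat U(t)$ lie within $k^2(1-\gamma)$ of $\ee^{\ii k\alpha}$.

The sides of the torus exceed $2R$. Hence resampling one variable changes the sum over the torus by an amount distributed as $\Gamma$. Conditioning on all the other variables gives $|\widehat G(t)|^2\le\E\cos t\Gamma$. By (\ref{nondeg}),
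\[
|\widehat U(t)-\widehat G(t)|\le2k^2(1-\gamma^2)\le2k^2K\bigl(1-|\widehat G(t)|^2\bigr)\le4k^2K\bigl(1-|\widehat G(t)|\bigr).
\]
This is (\ref{dom}), with $C(d)KR^{2d}$ in place of $K$.

Let $m=\lfloor(N/16)^d\rfloor$. In the product approximating $F_L$, the factor $G$ occurs at least $2^dm$ times. Each of the $2^d-1$ possible factors $U$ with the same $\lambda$ occurs $s\le N^{d-1}\le m/4$ times. Combine each power $U^s$ having $s\ge1$ with $m-s$ copies of $G$, and apply Lemma~\ref{mix}. At least $m$ copies of $G$ remain, and we apply (\ref{arak}) to them. Summing over $\lambda$ and $J$, we obtain
\[
\rho(F_L)\le C(d)\bigl\{N^{-2d/3}+K^2R^{4d}N^{-d-1}\ln^4N\bigr\}.
\]
Since $\ln^4N\le CN$ and $N\ge L/(4aR)$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKV} Aaronson, J., Gilat, D., Keane, M. and de Valk, V. (1989). An algebraic construction of a class of one-dependent processes. \emph{Ann. Probab.} \textbf{17} 128--143.

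\bibitem{Ar81} Arak, T.V. (1981). On the convergence rate in Kolmogorov's uniform limit theorem. I, II. \emph{Theory Probab. Appl.} \textbf{26} 219--239, 437--451.

\bibitem{Ar82} Arak, T.V. (1982). An improvement of the lower bound for the rate of convergence in Kolmogorov's uniform limit theorem. \emph{Theory Probab. Appl.} \textbf{27} 826--832.

\bibitem{AZ} Arak, T.V. and Zaitsev, A.Yu. (1988). Uniform limit theorems for sums of independent random variables. \emph{Proc. Steklov Inst. Math.} \textbf{174}.

\bibitem{BJMW} Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011). Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields} \textbf{150} 337--372.

\bibitem{Ba16} Barvinok, A. (2016). \emph{Combinatorics and Complexity of Partition Functions}. Springer.

\bibitem{BK90} Borgs, C. and Koteck\'y, R. (1990). A rigorous theory of finite-size scaling at first-order phase transitions. \emph{J. Stat. Phys.} \textbf{61} 79--119.

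\bibitem{CN22} \v Cekanavi\v cius, V. and Novak, S.Y. (2022). Compound Poisson approximation. \emph{Probab. Surv.} \textbf{19} 271--350.

\bibitem{CV10} \v Cekanavi\v cius, V. and Vellaisamy, P. (2010). Compound Poisson and signed compound Poisson approximations to the Markov binomial law. \emph{Bernoulli} \textbf{16} 1114--1136.

\bibitem{CV15} \v Cekanavi\v cius, V. and Vellaisamy, P. (2013). Discrete approximations for sums of $m$-dependent random variables. arXiv:1301.7196.

\bibitem{CS04} Chen, L.H.Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} \textbf{32} 1985--2028.

\bibitem{Do96} Dobrushin, R.L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{177} 59--81.

\bibitem{He82} Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{60} 501--515.

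\bibitem{Ja15} Janson, S. (2013). On degenerate sums of $m$-dependent variables. arXiv:1312.1563.

\bibitem{Kol56} Kolmogorov, A.N. (1956). Two uniform limit theorems for sums of independent random variables. \emph{Theory Probab. Appl.} \textbf{1} 384--394.

\bibitem{Man67} Manevich, D.V. (1967). The extension of A.N. Kolmogorov's uniform theorem to homogeneous Markov chains. \emph{Dokl. Akad. Nauk SSSR} \textbf{176} 778--779.

\bibitem{PR17} Patel, V. and Regts, G. (2017). Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} \textbf{46} 1893--1919.

\bibitem{Ra98} Radzik, T. (1998). Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization} \textbf{1} 429--478. Kluwer.

\bibitem{Sl16} \v Slioger\.e, J. (2016). \emph{Discrete Approximations for Sums of Weakly Dependent Variables}. Doctoral dissertation, Vilnius University.

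\bibitem{Sp20} Spinka, Y. (2020). Finitary codings for spatial mixing Markov random fields. \emph{Ann. Probab.} \textbf{48} 1557--1591.

\end{thebibliography}

\end{document}
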